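\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{The degree of the zero fiber of a quaternionic quotient singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be an irreducible quaternionic reflection group of rank $n$ with $N$ reflections, let $g=2N/n$, and let $\delta(W)$ be the degree of the zero fiber of $V\to V/W$. Cartaya and Griffeth proved $\delta(W)\geq (g+1)^n$ for most such groups. We determine how far this bound can be from the truth. In each rank $n\geq 3$, the supremum of $\delta(W)/(g+1)^n$ is $\sqrt n\,(2/(e\log 2))^n$ up to absolute constants. In rank two the ratio is unbounded, and the optimal general bound for $\delta(W)$ is cubic in $g$. For the wreath products of any fixed finite group $\Gamma\leq\HH^\times$ the ratio is $e^{O(\sqrt n)}$. For binary dihedral $\Gamma$ it is bounded above and below by exponentials in $\min(n,|\Gamma|)$.
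\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to measure the sharpness of the lower bound of Cartaya and Griffeth \cite{CaGr} for the degree of the zero fiber of a quaternionic quotient singularity. We prove upper bounds for all irreducible quaternionic reflection groups of rank at least two, together with improved lower bounds showing that they are optimal in every rank.

Given a finite group $W$ acting on a complex vector space $V$, we write $\delta(W)$ for the dimension of the \emph{zero-fiber ring} $\CC[V]/\CC[V]^W_{>0}\CC[V]$. When $W$ is a quaternionic reflection group, $V$ is its reflection representation regarded as a complex vector space, $n=\dim_\HH V$, $N$ is the number of reflections, and $g=2N/n$.

\subsection{Historical background}
Haiman \cite{Hai2} proved that the diagonal coinvariant ring $DR_n$, which is the zero-fiber ring of $S_n$ acting on $(\CC^2)^n$, has dimension $(n+1)^{n-1}$. The inequality $\delta(W)\geq(g+1)^n$ was conjectured for irreducible real groups in \cite{Hai1}. It was proved for those by Gordon \cite{Gor}, and for complex groups by Griffeth \cite{Gri1}. The main theorem of \cite{CaGr} extends it to the irreducible imprimitive quaternionic groups of rank at least $3$ and gives equality in rank one. That paper conjectures the inequality in general.

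These lower bounds come from irreducible representations of symplectic reflection algebras, whose relation to commutative modules has recently been developed in \cite{Gri2,Gri3}. They are not always attained: the degree for $B_4$ is $9^4+1$ \cite{Hai1}. It is observed in \cite{CaGr} that they are nevertheless very close to the truth in all computed examples. We know of no upper bound of comparable size in the literature for non-complex groups of rank at least two.

\subsection{Tools}
For binary dihedral groups we filter the zero-fiber ring by quotients of complete intersections. The filtration is modeled on the descent order used for $DR_n$ by Carlsson and Oblomkov \cite{CaOb}. The complete intersections are variants of the presentations of the cohomology rings of regular nilpotent Hessenberg varieties in \cite{AHHM,AHMMS}. Lemma \ref{relation} produces the required relations directly.

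For the three binary polyhedral groups we use geometry instead. We adapt Haiman's Koszul resolution of the punctual Hilbert scheme \cite{Hai2}, using the Procesi bundles of Bezrukavnikov and Kaledin \cite{BK} and a vanishing argument of Boixeda Alvarez and Losev \cite{BAL}. This bounds one summand of the zero-fiber ring. An elementary estimate in the spirit of Green's hyperplane restriction theorem \cite{Gre} then bounds the whole ring.

\subsection{The groups}
Let $\Gamma\leq\HH^\times$ be a non-trivial finite group, viewed also as a subgroup of $\mathrm{SL}_2(\CC)$, and put $\rho=|\Gamma|$. Let $\Delta\lhd\Gamma$ have abelian quotient. As in \cite{CaGr}, $W_n(\Gamma)=\Gamma\wr S_n$ is the group of monomial matrices with non-zero entries in $\Gamma$. Its subgroup $W_n(\Gamma,\Delta)$ consists of those for which the product of these entries lies in $\Delta$. For this subgroup $g=(n-1)\rho+2(|\Delta|-1)$, so that
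\begin{equation}\label{compare}
\tfrac14(\rho n)^n\leq (g+1)^n\leq e\,(\rho n)^n\qquad\text{for } n\geq2.
\end{equation}
By the classification of Shephard--Todd and Cohen \cite{Coh}, all but finitely many irreducible quaternionic reflection groups of rank at least $3$ are of the form $W_n(\Gamma,\Delta)$ or are symmetric groups.

\subsection{Results and a conjecture}
Throughout, $c$ and $C$ denote positive absolute constants, and
$$\kappa=\frac{2}{e\log 2}=1.0614\ldots.$$

\begin{theorem}\label{main}
Let $W$ be an irreducible quaternionic reflection group of rank $n$.
\begin{itemize}
\item[(a)] If $n\geq3$ then $\delta(W)\leq C\sqrt n\,\kappa^n(g+1)^n$. In every rank $n\geq3$ there are infinitely many such groups, not arising from complex reflection groups, with $\delta(W)\geq c\sqrt n\,\kappa^n(g+1)^n$.
\item[(b)] If $n=2$ then $\delta(W)\leq C(g+1)^3$. There are infinitely many such groups with $\delta(W)\geq c(g+1)^3$.
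\end{itemize}
\end{theorem}

Thus rank two is the only rank in which $(g+1)^n$ can fail to be the order of magnitude of $\delta(W)$. When $\Gamma$ is fixed, the bound of \cite{CaGr} is much more accurate than (a) suggests. Let $\cT=\sum_{j\geq1}j^{j-1}q^j/j!$, and define integers $s_0,s_1,s_2,s_3,\ldots=1,2,10,80,\ldots$ by
$$\sum_{n\geq0}s_n\frac{q^n}{n!}=\frac1{2e^{-\cT}-1}.$$

\begin{theorem}\label{wreath}
Let $n\geq2$ and $W=W_n(\Gamma,\Delta)$.
\begin{itemize}
\item[(a)] There is a constant $C_\Gamma$, depending only on $\Gamma$, with $\delta(W)\leq e^{C_\Gamma\sqrt n}(g+1)^n$.
\item[(b)] If $\Gamma$ is binary dihedral or cyclic, then $\delta(W)\leq Ce^{C\min(n,\rho)}(g+1)^n$.
\item[(c)] If $\Gamma=\Delta$ is binary dihedral, then $\delta(W)\geq ce^{c\min(n,\rho)}(g+1)^n$. Moreover, for fixed $n$ we have $\delta(W)/\rho^n\to s_n$ as $\rho\to\infty$.
\end{itemize}
\end{theorem}

In particular $\delta(W)^{1/n}/(g+1)\to1$ as $n\to\infty$, for every fixed $\Gamma$. Part (c) supplies quotients of the zero-fiber ring that are exponentially larger than those of \cite{CaGr}. We expect that (a) can be improved as follows.

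\begin{conjecture}
For each $\Gamma$, the ratio $\delta(W_n(\Gamma,\Delta))/(g+1)^n$ is bounded independently of $n$.
\end{conjecture}

By (b), only the binary tetrahedral, octahedral and icosahedral groups remain, and for these we have not been able to go beyond (a). We do not address the lower bound conjectured in \cite{CaGr} for the groups not treated there.

\section{Preliminaries}

\subsection{Power sums}
Write $[n]=\{1,\dots,n\}$. Let $A$ be a finitely generated commutative algebra with a maximal ideal $\fm$, and let $E_1,\dots,E_n$ be $A$-modules. For $f\in A$, let $f^{(a)}$ denote $f$ acting on the $a$th factor of $E_1\otimes\cdots\otimes E_n$, and put $p_f=\sum_a f^{(a)}$. As in the theory of local Weyl modules \cite{FeLo}, consider
$$D(E_1,\dots,E_n)=(E_1\otimes\cdots\otimes E_n)\Big/\sum_{f\in\fm}p_f\,(E_1\otimes\cdots\otimes E_n),\qquad D_n(E)=D(E,\dots,E).$$
By Newton's identities $(f^{(a)})^n$ acts by zero for $f\in\fm$. So for finitely generated modules, $D$ depends only on their completions at $\fm$.

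Put $M=\CC[x,y]$, $A=M^\Gamma$ and $\fm=A_{>0}$. The $p_f$ generate $(A^{\otimes n})^{S_n}$, so the zero-fiber ring of $W_n(\Gamma)$ is $D_n(M)$. A subgroup has more invariants and hence a smaller zero fiber. In particular
\begin{equation}\label{subgroup}
\delta(W_n(\Gamma,\Delta))\leq\delta(W_n(\Gamma))=\dim D_n(M).
\end{equation}

We use two standard forms of semicontinuity. First, suppose $A$ is graded, $\fm$ is homogeneous, and $E$ has a compatible increasing exhaustive filtration indexed by $\ZZ_{\geq0}$. Then $\dim D_n(E)\leq\dim D_n(\operatorname{gr}E)$. Second, a graded $\CC[t]$-module that is bounded below and has finite-dimensional fiber at $t=0$ is finitely generated, and its fiber at $t=1$ is no larger.

\subsection{Binary dihedral groups}\label{dihedral setup}
Let $\Gamma$ be binary dihedral of order $\rho=2r$, with $r\geq4$ even. It is generated by $\diag(\zeta,\zeta^{-1})$, with $\zeta$ of order $r$, and by $(x,y)\mapsto(y,-x)$. Let $\CC[X,Y,u]$ act on $M$ through $X=x^r$, $Y=y^r$, $u=xy$. Let $A'\subseteq\CC[X,Y,u]$ be the ring of invariants of the involution
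$$\iota:(X,Y,u)\mapsto(Y,X,-u).$$
Then $A'$ maps onto $A$, so we may compute $D_n(M)$ over $A'$. Modulo multiples of $XY$, the maximal ideal of $A'$ at the origin is spanned by
$$u^{2j}\quad(j\geq1)\qquad\text{and}\qquad X^iu^j+Y^i(-u)^j\quad(i\geq1,\ j\geq0).$$

For $\phi,\psi\in\CC[u]$, let $E(\phi,\psi)$ be the $\CC[X,Y,u]$-module with generators $v,v'$ and relations $Yv=\phi v'$ and $Xv'=\psi v$. It has $\CC[u]$-basis $\{X^jv,\ Y^jv'\}_{j\geq0}$, and $XY$ acts on it by $\phi\psi$. Twisting by $\iota$ turns it into $E(\psi(-u),\phi(-u))$ without changing the underlying $A'$-module. Taking $v=x^i$ and $v'=y^{r-i}$ gives
\begin{equation}\label{decomposition}
M=\bigoplus_{i=0}^{r-1}E(u^i,u^{r-i}).
\end{equation}

\subsection{Trees}
The series $\cT$ counts labeled rooted trees. It satisfies $\cT=qe^{\cT}$ and $e^{\cT}=\sum_n(n+1)^{n-1}q^n/n!$, and it has radius of convergence $1/e$. The trees whose root is larger than each of its children have generating function
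$$\sum_{j\geq0}\frac{q\cT^j}{(j+1)!}=1-e^{-\cT}.$$
Let $\pi_{n,k}$ be the number of forests on $[n]$ made of $k$ such trees. Then
\begin{equation}\label{forests}
s_n=\sum_k2^kk!\,\pi_{n,k}\qquad\text{and}\qquad\sum_kK(K+1)\cdots(K+k-1)\,\pi_{n,k}=n!\,[q^n]\,e^{K\cT}.
\end{equation}
Since $1-e^{-\cT}$ has positive coefficients, the only singularity of $1/(2e^{-\cT}-1)$ of smallest modulus is a simple pole at $q=\frac12\log2<1/e$. Hence for $n\geq1$,
\begin{equation}\label{asymptotic}
s_n\asymp n!\,(2/\log2)^n\asymp\sqrt n\,\kappa^nn^n,
\end{equation}
where $\asymp$ means equality up to absolute constants.

\subsection{Two lemmas on polynomials}
Let $\Omega$ be a finite set indexing variables $X_\alpha$ and $u_\alpha$. For $I,J\subseteq\Omega$ put $X_I=\prod_{\beta\in I}X_\beta$, define $u_I$ likewise, and put
$$f_{I,J}=\sum_{\beta\in I}\ \prod_{\gamma\in J}(u_\beta-u_\gamma).$$

\begin{lemma}\label{windows}
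Let $\alpha_1,\dots,\alpha_l\in\Omega$ be distinct, let $I_i=\{\alpha_1,\dots,\alpha_i\}$, and let $J_1,\dots,J_l\subseteq\Omega$ satisfy $J_{i-1}\subseteq J_i\cup\{\alpha_i\}$. At a common zero of the $f_{I_i,J_i}$, each $u_{\alpha_j}$ equals $u_\gamma$ for some $\gamma\in J_l$.
\end{lemma}
\begin{proof}
By induction on $l$, each $u_{\alpha_j}$ equals either $u_{\alpha_l}$ or some $u_\gamma$ with $\gamma\in J_l$. The value of $f_{I_l,J_l}$ is therefore a positive integer multiple of $\prod_{\gamma\in J_l}(u_{\alpha_l}-u_\gamma)$, and this product must vanish.
\end{proof}

We will combine this with a consequence of the Vandermonde determinant: if finitely many complex numbers take at most $k$ non-zero values, and $k$ consecutive power sums of positive degree vanish, then all the numbers are zero.

\begin{lemma}\label{relation}
Let $\Omega=I\sqcup J\sqcup\Lambda$ with $I\neq\emptyset$, and let $I_0\subseteq I$. There is a polynomial $F(t,z)$, divisible by $t$ and with coefficients in $\CC[X_\alpha,u_\alpha]$, such that:
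\begin{itemize}
\item[(a)] $\sum_{\alpha\in\Omega}F(X_\alpha,u_\alpha)=-u_{I_0}f_{I,J}X_I+\sum_{I'}h_{I'}X_{I'}$, where the $h_{I'}$ are polynomials in the $u_\alpha$, and $I'$ runs over the subsets of $I\cup\Lambda$ with $|I'|=|I|$ and $I'\neq I$;
\item[(b)] $F(t,-u_\beta)$ is divisible by $X_\beta$ for each $\beta\in I_0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $F$ be the part of positive degree in $t$ of the Laurent polynomial
$$G(t,z)=\prod_{\gamma\in J}(z-u_\gamma)\prod_{\beta\in I_0}\Bigl(u_\beta X_\beta-\frac{u_\beta+z}{2}\,t\Bigr)\prod_{\beta\in I\setminus I_0}(X_\beta-t)\prod_{\lambda\in\Lambda}\Bigl(1-\frac{X_\lambda}{t}\Bigr).$$
Then (b) is clear, and $F(X_\alpha,u_\alpha)=0$ for $\alpha\in J$.

Let $\alpha\in I\cup\Lambda$. Since $G(X_\alpha,u_\alpha)=0$, the polynomial $F(X_\alpha,u_\alpha)$ equals $(F-G)(X_\alpha,u_\alpha)$. As $F-G$ involves only non-positive powers of $t$, this has degree at most one in $X_\alpha$, as it does in every other $X$-variable. It is homogeneous of degree $|I|$ in the $X$-variables, so it is a combination of the $X_{I'}$ and $X_I$.

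If $\alpha\in\Lambda$, it is divisible by $X_\alpha$, so $X_I$ does not occur. If $\alpha\in I$, setting $X_\lambda=0$ for all $\lambda\in\Lambda$ turns it into $-u_{I_0}X_I\prod_{\gamma\in J}(u_\alpha-u_\gamma)$. Summing over $\alpha$ gives (a).
\end{proof}

\section{Proof of the main results}

\subsection{Outline}
We first compute the dimension of an auxiliary ring that governs binary dihedral groups of large order. We then prove upper and lower bounds for binary dihedral groups, followed by the upper bound for arbitrary $\Gamma$. The groups of rank two come last. From now on $p_j=\sum_au_a^j$, and we fix real numbers $0<\theta_1<\cdots<\theta_n<1/2$.

\subsection{An auxiliary ring}
For $n\geq1$ let
$$\cM=\CC[X_1,\dots,X_n,u_1,\dots,u_n]\Big/\Bigl(\sum_aX_a^iu_a^j\ :\ i\geq1,\ j\geq0\Bigr).$$

\begin{proposition}\label{model}
We have $\dim\cM/(p_2,p_4,p_6,\dots)=s_n$.
\end{proposition}
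\begin{proof}
\emph{Step 1: a filtration.} Order the vectors $\nu\in\ZZ_{\geq0}^n$ first by their number $k(\nu)$ of zero entries and then by $\|\nu+\theta\|$, breaking ties arbitrarily. The monomials $X^\nu$ then define a filtration of $\cM$ by $\CC[u_1,\dots,u_n]$-submodules, with cyclic subquotients $Q_\nu$.

Fix $\nu$ and put $h_a=\nu_a+\theta_a$. For $a$ with $\nu_a>0$ let
$$I_a=\{b:h_b\geq h_a\},\qquad J_a=\{b:h_a-1<h_b<h_a\},\qquad\Lambda_a=\{b:h_b<h_a-1\}.$$
Apply Lemma \ref{relation} to this partition of $[n]$ with $I_0=\emptyset$, and multiply by $X^\nu/X_{I_a}$. The left side vanishes in $\cM$. On the right we obtain $-f_{I_a,J_a}X^\nu$, plus terms whose exponents arise from $\nu$ by lowering some entries in $I_a$ and raising equally many in $\Lambda_a$, each by one.

Lowering an entry in $I_a$ decreases $\|\nu+\theta\|^2$ by at least $2h_a-1$. Raising one in $\Lambda_a$ increases it by less than $2h_a-1$. The number of zeros does not increase: a new zero can appear only if $\nu_a=1$, and then $\nu$ vanishes on $\Lambda_a$. So $Q_\nu$ is a quotient of
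$$V_\nu=\CC[u_1,\dots,u_n]/(f_{I_a,J_a}:\nu_a>0).$$

Put $k=k(\nu)$, and list the $a$ with $\nu_a>0$ by decreasing $h_a$. Lemma \ref{windows} shows that at a common zero of the $f_{I_a,J_a}$, the coordinates take at most $k$ values. Hence $V_\nu$ is zero or a complete intersection of dimension $k$ and degree $\prod_a|J_a|$. Both $p_2,p_4,\dots,p_{2k}$ and $p_K,\dots,p_{K+k-1}$, for any $K\geq1$, are regular sequences on it.

The product $\prod_a|J_a|$ counts the choices of a parent $b\in J_a$ for each $a$ with $\nu_a>0$. Such a choice gives a forest rooted at the zeros of $\nu$. The forest determines $\nu$, because $h_a$ is the unique number in $(h_b,h_b+1)$ congruent to $\theta_a$ modulo $1$. A forest occurs exactly when every root is larger than its children. Thus
\begin{equation}\label{degree sum}
\sum_{k(\nu)=k}\deg V_\nu=\pi_{n,k}.
\end{equation}

\emph{Step 2: $Q_\nu=V_\nu$.} Fix $K\geq1$. The ring $\cM/(p_K,p_{K+1},\dots)$ is the quotient of $\CC[X,u]^{\otimes n}$ by the $p_f$ with $f\in(X,u^K)$. Deform this ideal to $(X,u^K-t^K)$. At $t=1$ the quotient maps onto the direct sum, over all decompositions $[n]=B_1\sqcup\cdots\sqcup B_K$, of the rings $\bigotimes_iDR_{|B_i|}$. By Haiman's theorem, semicontinuity, \eqref{degree sum} and \eqref{forests},
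$$n!\,[q^n]e^{K\cT}\leq\dim\cM/(p_K,p_{K+1},\dots)\leq\sum_\nu\dim V_\nu/(p_K,\dots,p_{K+k(\nu)-1})=n!\,[q^n]e^{K\cT}.$$
Equality forces the kernel of $V_\nu\to Q_\nu$ to lie in $(p_K,\dots,p_{K+k(\nu)-1})V_\nu$, and hence in degrees at least $K$. Since $K$ is arbitrary, the kernel is zero.

\emph{Step 3: the even power sums.} Let $\cM_k$ be the ideal generated by the $X_I$ with $|I|=n-k$. Thus $\cM_0=0$ and $\cM_n=\cM$. By Step 2, $\cM_k/\cM_{k-1}$ is an iterated extension of the $V_\nu$ with $k(\nu)=k$. So $p_2,\dots,p_{2k}$ is a regular sequence on it, with quotient of dimension $2^kk!\,\pi_{n,k}$.

For $|I|=n-k$ and $j\geq1$, put $\varphi(z)=z^{2j}\prod_{b\notin I}(z^2-u_b^2)$. Every term of $\sum_a\varphi(u_a)\prod_{b\in I}(X_b-X_a)$ is zero, and expanding the product gives $X_I\sum_a\varphi(u_a)=0$ in $\cM$. By induction on $j$, the ideal $\mathfrak a=(p_2,p_4,\dots)$ therefore satisfies $\mathfrak a\cM_k=(p_2,\dots,p_{2k})\cM_k$.

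The sequence $0\to\cM_{k-1}\to\cM_k\to\cM_k/\cM_{k-1}\to0$ remains exact modulo a regular sequence on its last term. Hence
$$\dim\cM_k/\mathfrak a\cM_k=\dim\cM_{k-1}/\mathfrak a\cM_{k-1}+2^kk!\,\pi_{n,k},$$
and \eqref{forests} finishes the proof.
\end{proof}

\subsection{Binary dihedral groups: upper bounds}

\begin{proposition}\label{upper}
If $\Gamma$ is binary dihedral, then
$$\delta(W_n(\Gamma))\leq\rho^ns_n\qquad\text{and}\qquad\delta(W_n(\Gamma))\leq16\cdot2^\rho(\rho n)^n.$$
\end{proposition}
\begin{proof}
Give $X$ and $Y$ degree $1$ and $u$ degree $0$. Filter each summand of \eqref{decomposition} by placing $v$ and $v'$ in degree $0$. The associated graded module is $E(0,0)$. As an $A'$-module this is two copies of $\CC[X,u]$, on which $Y$ acts by zero. Since $D_n(\CC[X,u])=\cM/(p_2,p_4,\dots)$, the first bound follows from Proposition \ref{model}.

\emph{Step 1: a finer degeneration.} After twisting by $\iota$ and rescaling $v'$ by a sign, each summand of \eqref{decomposition} is $E(u^i,u^{r-i})$ with $0\leq i\leq r/2$. Placing $v$ in degree $0$ and $v'$ in degree $1$ degenerates it to $E(u^i,0)$. Put $d=r/2+1$. It suffices to prove
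\begin{equation}\label{goal}
\dim D(E_1,\dots,E_n)\leq e^{ed}(2n)^n
\end{equation}
whenever each $E_a$ is of this form, because $e^{ed}=e^{e(\rho/4+1)}\leq16\cdot2^\rho$.

The module $E(u^i,0)$ has the $\CC[u]$-basis $e_j=X^jv$ for $j\geq0$ and $e_{-j}=Y^{j-1}v'$ for $j\geq1$. Here $Ye_0=u^ie_{-1}$, $Xe_j=0$ for $j<0$, and $Ye_j=0$ for $j>0$. In particular $XY=0$.

Let $e_\nu$, for $\nu\in\ZZ^n$, be the product basis of $E_1\otimes\cdots\otimes E_n$. Ordering it by $\|\nu+\theta\|$ gives a filtration of $D(E_1,\dots,E_n)$ with cyclic $\CC[u_1,\dots,u_n]$-subquotients $Q_\nu$. Put $X_{-a}=Y_a$, $u_{-a}=-u_a$ and $\theta_{-a}=-\theta_a$. Then $\sum_{\gamma\in\pm[n]}X_\gamma^iu_\gamma^j$ acts by zero on $D(E_1,\dots,E_n)$ for $i\geq1$ and $j\geq0$.

\emph{Step 2: relations on $Q_\nu$.} Fix $\nu$, with $k$ zero entries, and let
$$\Omega=\{a:\nu_a\geq0\}\cup\{-a:\nu_a\leq0\},\qquad h_\alpha=|\nu_{|\alpha|}|+\theta_\alpha\quad\text{for }\alpha\in\Omega.$$
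Let $\Omega_j$ be the set of $\alpha\in\Omega$ with $|\nu_{|\alpha|}|=j$. Choose a subset $Z\subseteq\Omega_1$, and call the elements of $\Omega\setminus(\Omega_0\cup Z)$ \emph{active}. For active $\alpha$, put
$$I_\alpha=\{\beta\text{ active}:h_\beta\geq h_\alpha\},\qquad\Lambda_\alpha=\{\lambda\in\Omega:h_\lambda<h_\alpha-1\},\qquad J_\alpha=\Omega\setminus(I_\alpha\cup\Lambda_\alpha).$$
Let $F$ be given by Lemma \ref{relation} for this partition, with $I_0=I_\alpha\cap\Omega_1$. Obtain $\nu'$ from $\nu$ by moving each entry indexed by $|\beta|$, for $\beta\in I_\alpha$, one step toward zero. Consider the relation
$$\sum_{\gamma\in\pm[n]}F(X_\gamma,u_\gamma)\,e_{\nu'}=0.$$

The terms with $\gamma\notin\Omega$ vanish. If $-\gamma\notin I_0$, this is because $X_\gamma e_{\nu'}=0$. If $-\gamma\in I_0$, it is because $F(X_\gamma,u_\gamma)$ is divisible by $X_\gamma X_{-\gamma}=0$, by Lemma \ref{relation}(b).

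The remaining terms are described by Lemma \ref{relation}(a). If $I'$ contains a pair $\pm b$, then $X_{I'}e_{\nu'}=0$. Otherwise $X_{I'}e_{\nu'}$ is a multiple of a basis vector that precedes $e_\nu$. Indeed, each element of $I_\alpha\setminus I'$ decreases $\|\nu+\theta\|^2$ by at least $2h_\alpha-1$, and each element of $I'\setminus I_\alpha$ increases it by less than $2h_\alpha-1$. Finally, $X_{I_\alpha}e_{\nu'}$ is $e_\nu$ times a monomial dividing $u_{I_0}^{r/2}$. We conclude that
\begin{equation}\label{defect}
u_{\Omega_1\setminus Z}^{\,d}\ f_{I_\alpha,J_\alpha}\ Q_\nu=0\qquad\text{for all }Z\subseteq\Omega_1\text{ and all active }\alpha.
\end{equation}

Now filter $Q_\nu$ by the monomials $\prod_{\beta\in\Omega_1}u_\beta^{m_\beta}$ with $0\leq m_\beta\leq d$, in order of decreasing degree. Attach to such a monomial the set $Z=\{\beta:m_\beta<d\}$; each $Z$ occurs $d^{|Z|}$ times. By \eqref{defect}, the corresponding cyclic subquotient is killed by the $n$ polynomials
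$$u_\beta\quad(\beta\in Z),\qquad f_{I_\alpha,J_\alpha}\quad(\alpha\text{ active}),\qquad p_2,p_4,\dots,p_{2k}.$$
Apply Lemma \ref{windows} to the active elements in order of decreasing $h_\alpha$. The last set $J_\alpha$ lies in $\Omega_0\cup Z$, so at a common zero of these polynomials the $u_a^2$ take at most $k$ non-zero values. Hence there is no common zero other than the origin, and B\'ezout's theorem gives
\begin{equation}\label{count}
\dim D(E_1,\dots,E_n)\leq\sum_{\nu,Z}d^{|Z|}\,2^{k}k!\prod_{\alpha\text{ active}}|J_\alpha|.
\end{equation}

\emph{Step 3: counting.} The product in \eqref{count} counts the choices of a parent $\gamma\in J_\alpha$ for each active $\alpha$. An active parent has smaller height $h$ than its child. So forgetting signs gives a forest on $[n]$, with $k$ \emph{central} roots coming from $\Omega_0$ and $z=|Z|$ \emph{frozen} roots coming from $Z$.

Given the forest and the types of its roots, we recover $\nu$ and the signed parents by working away from the roots.
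\begin{itemize}
\item A frozen root $a$ has two possibilities, $\nu_a=\pm1$.
\item A child $\alpha=\pm a$ of an active $\gamma$ has $h_\gamma<h_\alpha<h_\gamma+1$. This leaves one possibility for each sign of $\alpha$, so two in all.
\item A child $\alpha=\pm a$ of a central $\gamma=\pm b$ has $h_\alpha=1+\theta_\alpha<1+\theta_\gamma$. This holds for two of the four pairs of signs.
\item A child $a$ of a frozen root has $1\leq|\nu_a|\leq2$, so it has at most four possibilities.
\end{itemize}
Thus \eqref{count} is at most $2^n$ times the sum, over these forests, of $d^z\,k!\,2^{l}$, where $l$ is the number of children of frozen roots.

A forest together with a permutation of its central roots is the same as a function from the non-frozen vertices to $[n]$, the central roots being its periodic points. Therefore \eqref{count} is at most
$$2^n\sum_{z=0}^n\binom nzd^z(n+z)^{n-z}\leq(2n)^n\sum_{z\geq0}\frac{(ed)^z}{z!}.$$
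This proves \eqref{goal}.
\end{proof}

\subsection{Binary dihedral groups: lower bounds}

\begin{proposition}\label{lower}
Let $\Gamma$ be binary dihedral of order $\rho$.
\begin{itemize}
\item[(a)] If $1\leq k\leq n$ and $\rho>8k+14$, then
$$\delta(W_n(\Gamma))\geq\binom nk(\rho-8k-14)^k\,s_k\,\bigl(\rho(n-k)\bigr)^{n-k}.$$
\item[(b)] If $\Gamma'$ is cyclic of order $\rho/4$, then $\delta(W_n(\Gamma))\geq4^n\delta(W_n(\Gamma'))$.
\end{itemize}
\end{proposition}
\begin{proof}
Suppose $\phi_i,\psi_i\in\CC[u,t]$ are homogeneous and specialize at $t=0$ to $u^i$ and $u^{r-i}$. They define a graded deformation $M_t=\bigoplus_iE(\phi_i,\psi_i)$ of \eqref{decomposition}. In the $n$th tensor power of $M_t$ over $\CC[t]$, impose the relations $p_f=(n-k)f(0,0,t)$ for all $f\in A'$ vanishing at the origin.

The fiber at $t=0$ is $D_n(M)$. Write $D^0$ and $D^P$ for the functors $D$ attached to the maximal ideals of $A'$ at the origin and at $P=(0,0,1)$. For each $k$-element subset of $[n]$, the fiber at $t=1$ maps onto a copy of $D^0_k(M_1)\otimes D^P_{n-k}(M_1)$. These copies have disjoint supports, so
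\begin{equation}\label{deformation}
\delta(W_n(\Gamma))\geq\binom nk\dim D^0_k(M_1)\,\dim D^P_{n-k}(M_1).
\end{equation}
Since $\iota$ moves $P$, the completion of $A'$ at $P$ is $\CC[[X,Y,u-1]]$. The corresponding completion of $M_1$ is the sum of its completions at the two points $(0,0,\pm1)$.

For (a), choose in each pair $(u^i,u^{r-i})$ an entry of maximal degree, and replace a factor $u^4$ of it by $(u^2-t^2)^2$. At $(0,0,\pm1)$, one of $\phi_i,\psi_i$ is a unit. So the completion of $M_1$ at $P$ is free of rank $\rho$ over the singularity of type $A_1$.

For the group $\{\pm1\}$, the quotient of $D_j(M)$ constructed in \cite{CaGr} is $\operatorname{gr}(L^{\otimes j}\otimes\det)$, where $L$ has a $j$-dimensional space of invariants. Taking $\{\pm1\}^j$-invariants gives $\dim D_j(\CC[x,y]^{\pm1})\geq j^j$. Therefore $\dim D^P_{n-k}(M_1)\geq(\rho(n-k))^{n-k}$.

For $2k+4\leq i\leq r-2k-4$, both $\phi_i$ and $\psi_i$ are divisible by $u^{2k}$. Hence $M_1$ maps onto $2(r-4k-7)$ copies of the $A'$-module $\CC[X,u]/(u^{2k})$. As $u_a^{2k}$ acts by zero on $D^0_k(\CC[X,u])$, Proposition \ref{model} gives $\dim D^0_k(M_1)\geq(\rho-8k-14)^ks_k$. This proves (a).

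For (b), take $k=0$, put $m=r/2=\rho/4$, and let
$$\phi_i=(u-t)^{\lfloor i/2\rfloor}(u+t)^{\lceil i/2\rceil},\qquad\psi_i=(u^2-t^2)^m/\phi_i.$$
Put $w=u-1$. After rescaling by units, the completion of $M_1$ at $P$ is four copies of the completion of $\bigoplus_{j=0}^{m-1}E(w^j,w^{m-j})$; here we use that $E(1,w^m)$ and $E(w^m,1)$ are both free of rank one over $XY=w^m$. This sum is $\CC[x,y]$ as a module over $\CC[x,y]^{\Gamma'}$, so (b) follows from \eqref{deformation}.
\end{proof}

\subsection{Arbitrary $\Gamma$}
We return to $A=M^\Gamma$ for a general $\Gamma$, and write $S=\CC^2/\Gamma$. Let $m\geq2$ and $R=A^{\otimes m}=\CC[S^m]$. For a finite-dimensional representation $\tau$ of $S_m$, define
$$B(\tau)=\{\phi\in R\otimes\tau\ :\ \phi(v)\text{ is fixed by the transposition }(ab)\text{ whenever }v_a=v_b\}.$$
The next statement is proved in the appendix.

\begin{proposition}\label{depth}
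For every prime ideal $\fp$ of $R^{S_m}$ we have $\operatorname{depth}B(\tau)_\fp\geq\frac12\operatorname{ht}\fp$.
\end{proposition}

We use it to bound the summand $D_n(A)$ of $D_n(M)$. A crude estimate suffices.

\begin{lemma}\label{free}
For $n\geq1$ we have $\dim D_n(A)\leq4\rho^2n^4(n+1)^{n-1}$.
\end{lemma}
\begin{proof}
Put $m=n+1$, and let $\mathcal E$ be the quotient of $R$ by the elements $f^{(1)}+\cdots+f^{(n)}-nf^{(m)}$ for $f\in A$. It is supported on the small diagonal of $S^m$, and $D_n(A)=\mathcal E/\fm^{(m)}\mathcal E$. We claim that $\mathcal E$ has no non-zero submodule supported at the origin.

First we check that $B(\CC^m)$ is generated over $R$ by the vectors $(f^{(1)},\dots,f^{(m)})$. Let $\phi\in B(\CC^m)$ have $\phi_1=\cdots=\phi_{a-1}=0$. Then $\phi_a$ vanishes on $v_a=v_b$ for all $b<a$. As a module over its second factor, $A\otimes A$ is the direct sum of $A$ and the ideal of the diagonal. Taking tensor products over the $a$th copy of $A$ shows that $\phi_a$ is an $R$-linear combination of products $\prod_{b<a}(f_b^{(b)}-f_b^{(a)})$. Such a product is the $a$th entry of the vector whose $i$th entry is $\prod_{b<a}(f_b^{(b)}-f_b^{(i)})$. This vector lies in the span of the proposed generators, and its first $a-1$ entries vanish. So we may subtract and continue.

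Let $\fh=\CC^m/\CC(1,\dots,1)$ and $B_i=B(\Lambda^i\fh)$, so that $B_0=R$. The invariants of $(ab)$ in $\Lambda^\bullet\fh$ form the exterior algebra of its fixed hyperplane. Hence $B_\bullet$ is closed under the wedge product and under contraction $\partial$ with the covector $(1,\dots,1,-n)$. This gives a complex
$$0\to B_n\to\cdots\to B_1\to B_0.$$
Since $\fh$ is a summand of $\CC^m$, the previous paragraph shows that $H_0=\mathcal E$. Since $\partial$ is a derivation, $\partial B_1$ kills all the homology, which is therefore supported in codimension at least $2n$.

At primes of height at least $2n$, every $B_i$ has depth at least $n$, by Proposition \ref{depth}. By the acyclicity lemma of Peskine and Szpiro \cite{PS}, the complex is a resolution of $\mathcal E$. At the origin every $B_i$ has depth at least $n+1$, so $\mathcal E$ has positive depth there. This proves the claim.

Define $\mathcal E'$ in the same way as $\mathcal E$, with $M$ in place of $A$. Translating the last point to the origin identifies $\mathcal E'$ with $DR_n\otimes M$. As $\CC^2\to S$ is \'etale away from the origin, the kernel of $\mathcal E\to\mathcal E'$ is supported at the origin, and so it is zero.

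Finally, $x_a$ is a root of $\prod_{b\in[n],\,\gamma\in\Gamma}(z-\gamma x_b)$, so $x_a^{n\rho}=0$ in $D_n(M)$. The same holds for $y_a$. Thus $D_n(A)$ lies in degrees less than $2n^2\rho$. In these degrees $\mathcal E'$ has dimension at most $(2n^2\rho)^2\dim DR_n$.
\end{proof}

\begin{lemma}\label{restriction}
Let $C_0=\sum_{\gamma\in\Gamma\setminus\{1\}}2/\det(1-\gamma)$. For every finite-dimensional $\CC[x,y]\rtimes\Gamma$-module $H$ and every integer $k\geq1$,
$$(1-C_0/k)\dim H\leq\rho\dim H^\Gamma+C_0k\dim H/(x,y)H.$$
\end{lemma}
\begin{proof}
Let $b_i=\dim\operatorname{Tor}_i^{\CC[x,y]}(H,\CC)$. The Koszul complex gives $b_1=b_0+b_2$. Taking the trace of $\gamma\neq1$ on it gives $\det(1-\gamma)\,|\operatorname{tr}_H\gamma|\leq2(b_0+b_2)$. Averaging over $\Gamma$, we obtain
$$\dim H\leq\rho\dim H^\Gamma+C_0(b_0+b_2).$$

Now $b_2$ is the dimension of the common kernel of $x$ and $y$, so $b_2\leq\dim H/\ell H$ for every linear form $\ell$. Choose pairwise non-proportional linear forms $\ell_1,\dots,\ell_k$. The cokernel of $M\to\bigoplus_iM/\ell_iM$ has length $\binom k2$ and is supported at the origin. Tensoring with $H$ gives $kb_2\leq\dim H+\binom k2b_0$. Hence $b_0+b_2\leq k^{-1}\dim H+kb_0$.
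\end{proof}

\subsection{Proof of Theorem \ref{wreath}}
For (a), let $d(i,j)$ be the dimension of $D(M,\dots,M,A,\dots,A)$, with $i$ copies of $M$ and $j$ copies of $A$. Apply Lemma \ref{restriction} to the action of $\CC[x,y]\rtimes\Gamma$ through one copy of $M$. This gives
$$(1-C_0/k)\,d(i+1,j)\leq\rho\,d(i,j+1)+C_0k\,d(i,j).$$
Take $k=\lceil2C_0\sqrt n\,\rceil$, iterate $n$ times, and use Lemma \ref{free}:
$$(1-C_0/k)^n\,d(n,0)\leq\sum_{j=0}^n\binom nj\rho^j(C_0k)^{n-j}d(0,j)\leq4\rho^2n^4\bigl(\rho(n+1)+C_0k\bigr)^n.$$
Therefore
$$\delta(W_n(\Gamma))\leq4\rho^2n^4\,e^{\sqrt n+1+C_0k/\rho}\,(\rho n)^n,$$
and (a) follows from \eqref{compare} and \eqref{subgroup}.

Propositions \ref{upper} and \ref{lower}(b) show that for $\Gamma$ binary dihedral or cyclic,
\begin{equation}\label{both}
\delta(W_n(\Gamma))\leq\rho^n\min\bigl(s_n,\ 16^{\rho+1}n^n\bigr).
\end{equation}
Together with \eqref{compare}, \eqref{subgroup} and \eqref{asymptotic}, this gives (b).

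For (c), Proposition \ref{lower}(a) with $k=n$ and Proposition \ref{upper} give
$$(\rho-8n-14)^ns_n\leq\delta(W_n(\Gamma))\leq\rho^ns_n\qquad\text{for }\rho>8n+14,$$
which proves the limit formula.

For the lower bound in (c) we may assume $\rho\geq1000$, since otherwise it follows from $\delta(W)\geq(g+1)^n$ after decreasing $c$. Take $k=\min(n,\lfloor\rho/1000\rfloor)$. The sequence $j^je^{-j}/j!$ is decreasing, so $\frac{n!}{(n-k)!}(n-k)^{n-k}\geq e^{-k}n^n$. Proposition \ref{lower}(a) and \eqref{asymptotic} now give
$$\delta(W_n(\Gamma))\geq c\,(\rho n)^n\Bigl(\kappa\Bigl(1-\frac{8k+14}{\rho}\Bigr)\Bigr)^k\geq c\,(1.03)^k(\rho n)^n.$$
With \eqref{compare}, this completes the proof. \qed

\subsection{Proof of Theorem \ref{main}(a)}
Finitely many exceptional groups can be absorbed into $C$, and $\delta(W)=(g+1)^n$ for symmetric groups. For $W_n(\Gamma,\Delta)$ with $\Gamma$ cyclic or binary dihedral, the upper bound follows from \eqref{both}, \eqref{compare}, \eqref{subgroup} and \eqref{asymptotic}. For the three remaining groups $\Gamma$ it follows from Theorem \ref{wreath}(a), as $\kappa>1$.

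By Theorem \ref{wreath}(c), the ratio $\delta(W_n(\Gamma))/(g+1)^n$ tends to $s_n/(n+1)^n\asymp\sqrt n\,\kappa^n$ as $\Gamma$ runs through the binary dihedral groups. This gives the lower bound. \qed

\subsection{Proof of Theorem \ref{main}(b)}
In rank two we have $g=N$. Choose coordinates $x_1,y_1,x_2,y_2$ on $\HH^2$ so that a complex diagonal matrix $\diag(t_1,t_2)$ acts on them by $t_1,t_1^{-1},t_2,t_2^{-1}$. Write $\mu_l\subset\CC$ for the $l$th roots of unity, and for $k\in\HH^\times$ let
$$\sigma_k=\begin{pmatrix}0&k\\k^{-1}&0\end{pmatrix}.$$
The matrices $\sigma_k$ are exactly the antidiagonal reflections.

\emph{The examples.} Let $a\geq3$ and $b=a+1$. Let $W$ be generated by the $\sigma_k$ with $k\in\mu_{2a}\cup\mu_{2b}\,j$. Since $\sigma_k\sigma_1=\diag(k,k^{-1})$, the diagonal subgroup of $W$ is $T\cup T\diag(j,-j)$, where
$$T=\{\diag(\zeta\eta,\zeta^{-1}\eta):\zeta\in\mu_{2a},\ \eta\in\mu_{2b}\}.$$
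The four weights of $T$ on $\CC^4$ are distinct and are permuted transitively by $W$, so $W$ is irreducible.

There are no diagonal reflections, because $\mu_{2a}\cap\mu_{2b}=\{\pm1\}$. An element of $T$ has mutually inverse entries exactly when $\eta^2=1$. An element of $T\diag(j,-j)$ has mutually inverse entries exactly when $\zeta^2=1$. So the given generators are all the reflections, and $g=2a+2b=4a+2$.

A monomial $x_1^iy_2^l$ is $T$-invariant exactly when $i+l=2ap$ and $i-l=2bq$ for some integers $p,q$. Suppose it is invariant and non-constant, with $l<a/2$. Then $q\geq0$, and $l=ap-bq\equiv-q$ modulo $a$. If $q=0$ we would have $i=l=0$, so $q\geq a-l>a/2$ and $i>a^2$.

Thus no monomial $x_1^iy_2^l$ with $i\leq a^2$ and $l<a/2$ is divisible by a non-constant invariant monomial. Consequently
$$\delta(W)\geq\delta(T)\geq a^3/2\geq(g+1)^3/250.$$

\emph{The upper bound.} Suppose that $T'\leq W$ is a group of complex diagonal matrices of index at most $l$. A non-constant $T'$-invariant monomial $f$ is a root of $\prod_{w\in W/T'}(z-wf)$, so $f^l$ vanishes in the zero-fiber ring of $W$. Replacing the generators of a monomial ideal in four variables by their $l$th powers multiplies its colength by $l^4$. Hence $\delta(W)\leq l^4\delta(T')$. It suffices to find $T'$ of bounded index with $\delta(T')\leq CN^3$.

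By Cohen's classification \cite{Coh}, apart from finitely many groups, $W$ is conjugate to a group of one of two kinds:
\begin{itemize}
\item[(i)] a subgroup of $K\wr S_2$ containing $\sigma_1$, where $K\subset\CC\cup\CC j$ is cyclic or binary dihedral;
\item[(ii)] an extension of degree two of a primitive subgroup $W_0\leq\mathrm{GL}_2(\CC)$, whose remaining elements have entries in $\CC j$.
\end{itemize}
Let $T_+$ be the group of complex scalar matrices in $W$, of order $\alpha$. If some reflection has a non-zero entry in $\CC j$, then conjugation by $\eta\in T_+$ multiplies that entry by $\eta^2$, so $\alpha\leq2N$. Otherwise $W$ is a group $G(r,p,2)$, and $\alpha\leq r\leq N$.

In case (ii), $T_+$ has index at most $120$. The monomials $x_iy_{i'}$, $x_i^\alpha$ and $y_i^\alpha$ are $T_+$-invariant, so $\delta(T_+)\leq2\alpha^2$.

In case (i), the group $T$ of complex diagonal matrices in $W$ has index at most $8$. Let $T_-\leq T$ be the subgroup of determinant one, of order $\beta$. The coset $T_-\sigma_1$ consists of reflections, so $\beta\leq N$. Since $\sigma_1$ normalizes $T$, the group $T'=T_+T_-$ contains the square of every element of $T$, and so has index at most $32$ in $W$. The monomials
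$$x_iy_i,\quad(x_1x_2)^\alpha,\quad(y_1y_2)^\alpha,\quad(x_1y_2)^\beta,\quad(x_2y_1)^\beta,\quad x_i^{\alpha\beta},\quad y_i^{\alpha\beta}$$
are $T'$-invariant. Hence $\delta(T')\leq8\alpha\beta\max(\alpha,\beta)\leq32N^3$. \qed

\section{Appendix: a depth estimate from Procesi bundles}

\subsection{The resolution and the Procesi bundle}
Let $G=W_m(\Gamma)$ act on $V=(\CC^2)^m$, and let $Q=V/G=S^m/S_m$. Let $\mathcal Y$ parametrize the $\Gamma$-stable ideals $\mathcal I\subset M$ for which $M/\mathcal I$ is $m$ copies of the regular representation. This is a quiver variety, and the natural map $\pi:\mathcal Y\to Q$ is a projective symplectic resolution \cite{Wan}. It is therefore semismall \cite{Kal}. The line bundle $\cL$ with fibers $\det(M/\mathcal I)^\Gamma$ is globally generated.

We use the following results.
\begin{itemize}
\item[(P1)] There is a vector bundle $\cP$ on $\mathcal Y$, a normalized \emph{Procesi bundle}, with $\operatorname{End}(\cP)=\CC[V]\rtimes G$, no higher self-extensions, and $\cP^G=\cO$ \cite{BK}. In particular $H^0(\cP)=\CC[V]$.
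\item[(P2)] It is constructed as follows; see \cite{BK}, \cite[\S3.1]{Los1} and \cite[\S4]{Los2}. In characteristic $p\gg0$ there is an Azumaya algebra $\mathcal A$ on the Frobenius twist of $\mathcal Y$ that is a filtered deformation of $\mathrm{Fr}_*\cO$. It splits on the formal neighborhood of the zero fiber. The bundle $\cP$ is the lift to characteristic zero of a $\mathbf G_m$-equivariant bundle whose completion has the same indecomposable summands as a splitting bundle.
\item[(P3)] Over the formal neighborhood of a point of $Q$ with stabilizer $G'$, the bundle $\cP$ is induced from a normalized Procesi bundle for $G'$ \cite[Proposition 4.1]{Los1}. For $G'$ of order two the latter is $\cO\oplus\cO(\pm1)$.
\end{itemize}
The dual of $\cP$ is again a normalized Procesi bundle, with the same endomorphism bundle. Replacing $\cP$ by its dual if necessary, we assume that the sign in (P3) is $+$ when $G'$ is generated by a transposition.

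The next lemma is proved by the argument that Boixeda Alvarez and Losev use for Weyl groups \cite[\S3]{BAL}.

\begin{lemma}\label{vanishing}
We have $H^i(\mathcal Y,\mathcal End(\cP)\otimes\cL)=0$ for $i>0$.
\end{lemma}
\begin{proof}
By Grauert--Riemenschneider vanishing, $\cL^j$ has no higher cohomology for $j\geq0$. Equivalently, the structure sheaf of the total space of $\cL^{-1}$ has none. This total space is projective over an affine variety, so the statement persists in characteristic $p\gg0$, for all $j$ at once.

The twist of $\mathcal A$ by $\cL$ is a filtered deformation of $\mathrm{Fr}_*\cL^p$, so it has no higher cohomology. By (P2), the required vanishing holds in characteristic $p$ on the formal neighborhood of the zero fiber. The cohomology groups are finitely generated graded modules. So by Nakayama's lemma it holds globally and lifts to characteristic zero.
\end{proof}

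\subsection{Proof of Proposition \ref{depth}}
Regard representations of $S_m$ as representations of $G$; they are all self-dual. Put $\cP_\tau=(\cP\otimes\tau)^G$, let $\mathrm{reg}$ be the regular representation of $S_m$, and let
$$\mathcal F=\cP_{\mathrm{reg}}\otimes\cP_{\tau\otimes\mathrm{sgn}}^\vee\otimes\cL.$$
By Lemma \ref{vanishing}, $\mathcal F$ has no higher cohomology. We claim that $H^0(\mathcal F)=B(\tau)$.

Over the free locus of $Q$, the bundles $\cP_\tau$ and $\cL$ are those associated with $\tau$ and $\mathrm{sgn}$. So the sections of $\mathcal F$ there form the module
$$(\CC[V]\otimes\mathrm{reg}\otimes\tau)^G=R\otimes\tau.$$
By semismallness, such a section extends to $\mathcal Y$ exactly when it extends over the generic points of the two strata of $Q$ of codimension two.

Along the stratum where one point is the origin, the stabilizer $\Gamma$ acts trivially on every representation of $S_m$. By (P3) the bundles $\cP_\tau$ are locally pulled back from $Q$, and so is $\cL$. There is no condition here.

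Along the stratum $v_a=v_b$, the resolution is locally the product of $T^*\mathbf P^1$ with a smooth variety, and $\cL=\cO(1)$. Denote the eigenspaces of $(ab)$ by superscripts $\pm$. By (P3),
$$\mathcal F=\bigl(\cO\otimes\mathrm{reg}^+\oplus\cO(1)\otimes\mathrm{reg}^-\bigr)\otimes\bigl(\cO\otimes\tau^+\oplus\cO(1)\otimes\tau^-\bigr).$$
The sections of $\cO$, $\cO(1)$ and $\cO(2)$ are, respectively, the even functions, the odd functions, and the even functions vanishing on $v_a=v_b$. Odd functions vanish there automatically. So the condition is exactly that the $\tau^-$-component vanish on $v_a=v_b$. This proves the claim.

Since $\mathcal F$ has no higher cohomology, the local cohomology of $B(\tau)_\fp$ is the cohomology of $\mathcal F$ on $\mathcal Y\times_Q\operatorname{Spec}\cO_{Q,\fp}$ with supports in the closed fiber. By semismallness this fiber has codimension at least $\frac12\operatorname{ht}\fp$. As $\mathcal F$ is a vector bundle on a smooth variety, that cohomology vanishes in all smaller degrees. \qed

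\end{document}
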